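# Global spherical shells in families of compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a smooth family of compact complex manifolds of dimension $n\ge2$ over a connected base. We show that if one fibre contains a global spherical shell, then almost every fibre does. Over a curve, the exceptions form a closed countable set. Nothing is assumed about the other fibres. The proof uses weighted Dolbeault complexes on the universal covering and a convergence theorem for approximate coordinates at one of its ends. As an application, we obtain threefolds with fundamental group $\mathbb Z$ and $b_2$ rational surfaces which are neither bimeromorphic to a Kato manifold nor joined to one by a smooth family.

**Contents.** 0. Introduction. 1. Charts at infinity. 2. Weighted Dolbeault complexes. 3. From approximate to holomorphic coordinates. 4. Shells in a family. 5. Application: threefolds with $b_2$ rational surfaces.

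## 0. Introduction

A *global spherical shell* (GSS) in a compact connected complex manifold $X$ of dimension $n\ge2$ is an open set with connected complement, biholomorphic to $\{1-\varepsilon<|w|<1+\varepsilon\}\subset\mathbb C^n$. A manifold containing one is called a *Kato manifold*. We include Hopf manifolds and make no minimality assumption.

**Theorem 0.1** (Kato [Ka]). *A Kato manifold has infinite cyclic fundamental group. It is the central fibre of a family over a disc whose other fibres are modifications of primary Hopf manifolds at finitely many points. All its small deformations are Kato manifolds.*

For surfaces, the corresponding question for large deformations was a central part of the classification problem. Nakamura [N] showed that a surface of class VII$_0^+$ with a cycle of rational curves is a degeneration of blown-up Hopf surfaces. Dloussky [D] showed that its curves are arranged like some of the curves of a Kato surface, and Dloussky and Teleman [DT] followed the exceptional curves through such degenerations. After Teleman's results for small $b_2$ [Te], a proof of the GSS conjecture was given in 2026 by OpenAI [O]; see also Li [L]. It produces $b_2$ rational curves and obtains the shell from the theorems of Enoki [E] and Dloussky–Oeljeklaus–Toma [DOT].

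These arguments rest on the intersection form and on the theory of surfaces. In higher dimension Kato manifolds are abundant, and they need not be locally conformally Kähler [IOP, IOPR]. To our knowledge, it was not known whether a family starting at a Kato manifold can leave this class on an open set of parameters. We prove that it cannot.

**Theorem 0.2.** *Let $\mathcal X\to T$ be a proper holomorphic submersion onto a connected complex manifold, with connected fibres of dimension $n\geq2$. Suppose that one fibre contains a GSS. Then the set of $t$ such that $X_t$ contains no GSS is closed and of measure zero. If $\dim T=1$, it is countable.*

In particular every fibre is a limit of Kato manifolds. For $n=2$ the exceptional set is empty, as a consequence of [O]. We do not prove that it is empty for $n\ge3$, and we know no example where it is not.

A shell comes from $n$ holomorphic functions defined near one end of the universal covering. In general they do not extend to the whole covering, so semicontinuity does not apply to them. Their jets along a certain divisor, however, belong to finite-dimensional cohomology groups and can be continued along the family. The main point (Proposition 3.1) is that a long enough jet yields true holomorphic functions. We prove this by deforming the Koszul complex of the jet, in the spirit of Kodaira's theorem on displacements of submanifolds [Ko]. The weighted complexes go back to Taubes [Ta]. Their use with asymptotically trivial line bundles on the covering is taken from [O].

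The proof does not count divisors, and in dimension three such a count would not give a shell.

**Theorem 0.3.** *There are compact complex threefolds $X$ with $\pi_1(X)=\mathbb Z$ and $b_2(X)$ arbitrarily large, having a connected reduced anticanonical divisor made of $b_2(X)$ rational surfaces, such that:*

1) *no Kato manifold is bimeromorphic to a finite unramified covering of $X$;*

2) *$X$ is not a fibre of any family as in Theorem 0.2.*

We use freely Grauert's direct image, semicontinuity and comparison theorems [BS], and the equality $R\pi_*\mathcal O=\mathcal O$ for a proper modification $\pi$ of manifolds.

## 1. Charts at infinity

Let $Y\to X$ be a connected infinite cyclic covering, $\gamma$ a generator of its group, and $h:Y\to\mathbb R$ a smooth function with $h\circ\gamma=h+1$. Norms refer to a metric lifted from $X$. The two ends of $Y$ are written $\infty$ and $-\infty$, according to the limit of $h$. For $U\subset Y$ we put $\hat U=U\cup\{\infty\}$. We write $B_r$ for the ball of radius $r$ in $\mathbb C^n$, and $B=B_1$.

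Let $P_\lambda$ be the flat line bundle on $X$ whose sections are the functions with $\varphi\circ\gamma=\lambda\varphi$. By the maximum principle,
$$H^0(X,P_\lambda)=0\qquad\text{if } |\lambda|=1,\ \lambda\ne1.\tag{1}$$

Let $U\subset Y$ be open and connected, with $\hat U$ a neighbourhood of $\infty$. Let $z:U\to\mathbb C^n$ be holomorphic and tend to $0$ at $\infty$. Put $Z=z^{-1}(0)$ and suppose that $\hat Z$ is compact. Choose a compact neighbourhood $\hat N\subset\hat U$ of $\hat Z$. For small $r$, the sets $U_r=N\cap z^{-1}(B_r)$ give a basis of neighbourhoods $\hat U_r$ of $\hat Z$, and the map
$$z:U_r\setminus Z\to B_r\setminus\{0\}$$
is proper. Its degree is called the degree of $z$.

**Definition 1.1.** If the degree is one, $z$ is a *chart* with *centre* $Z$. The map above is then a proper modification, and we denote by $C(z)\subset B_r\setminus\{0\}$ the image of its ramification divisor. The chart is *regular* if $C(z)$ is discrete in $B_r\setminus\{0\}$ for small $r$.

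By Hartogs' theorem, a chart has the following property:

$(*)$ *every holomorphic function on $U_r\setminus Z$ is of the form $\varphi\circ z$ with $\varphi\in\mathcal O(B_r)$.*

Consider now a family $Y_t$, smoothly trivialized. A *holomorphic family of charts* consists of charts $z_t$ defined on a fixed $U$, holomorphic on the total space, tending to $0$ at $\infty$ uniformly, with centres in a fixed compact subset of $\hat U$.

**Lemma 1.2.**

1) *Two charts with the same centre differ by a germ of automorphism of $(\mathbb C^n,0)$.*

2) *If $z$ is a regular chart and $\gamma Z\subset Z$, then $z\circ\gamma=F\circ z$ for a contracting germ $F$, and $X$ contains a GSS. The inner side of any lift of this shell contains the end $\infty$.*

3) *Let $t$ run over a connected open set $\Omega\subset\mathbb C$. Suppose that sets $Z_t\subset Y_t$ are, locally in $t$, the centres of holomorphic families of charts. If these charts are regular for one $t$, they are regular outside a discrete subset of $\Omega$.*

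Proof: 1) Apply $(*)$ to both charts.

2) The map $z\circ\gamma$ is defined near $\hat Z$, so $(*)$ gives $F$, with $F(0)=0$. For large $j$ we have $\gamma^jU_r\subset U_{r/2}$. Hence $F^j$ extends to a map $B_r\to B_{r/2}$, and $dF(0)$ has spectral radius less than one. After a linear change of coordinates, $|F(w)|\le\beta|w|$ near $0$ with $\beta<1$.

Choose a small sphere which misses the countable set $C(z)$. A thin shell around it lifts isomorphically to $Y$ and is disjoint from its translates, so it embeds in $X$. The lifted sphere separates the two ends. Its image therefore has intersection number $\pm1$ with a loop, and does not disconnect $X$.

3) By 1), regularity depends only on $Z_t$. It is enough to show that, for a holomorphic family over a small disc $\Delta$, it fails on an analytic set.

The map $(z,t)$ is proper over $(B_r\setminus\{0\})\times\Delta$, and its ramification divisor contains no open subset of a fibre. The image $\mathcal C$ of this divisor is analytic, has fibres $C(z_t)$, and $t$ is nonconstant on each of its components. The components of dimension one have discrete fibres. By the Remmert–Stein theorem, the union of the other components has analytic closure $\mathcal C'$ in $B_r\times\Delta$. The fibres of $\mathcal C'$ have positive dimension at each point. Thus $z_t$ is not regular exactly when $(0,t)\in\mathcal C'$. $\Box$

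A shell as in 2) is said to *face* $\infty$.

Conversely, suppose that $X$ has such a shell. We recall Kato's description [Ka], [IOP]. There are a modification $\pi:\tilde B\to B$ at finitely many points and an embedding $\sigma:\overline B\to\tilde B$ such that $X$ is obtained from $A=\tilde B\setminus\sigma(B)$ by gluing its two boundaries by $\sigma\pi$. Both maps extend slightly beyond the closed ball. We may assume that the contraction $F=\pi\sigma$ fixes $0$.

Put $p=\sigma(0)$ and $Y_+=\bigcup_{j\ge0}\gamma^jA$. The inclusion of $A$ extends to a map $\rho:Y_+\to\tilde B$ such that
$$z=\pi\rho,\qquad \rho\circ\gamma=\sigma\circ z,\qquad z\circ\gamma=F\circ z.$$
The map $\rho$ is a proper modification over $\tilde B\setminus\{p\}$. The map $z$ is a regular chart, and $(*)$ holds for all $r\le1$. If $E=\pi^{-1}(0)$ is a point, the centre of $z$ is empty.

We say that $X$ is of *Hopf type* if it has a regular chart with empty centre. We say that it is of *degenerate type* if it has a shell facing $\infty$ and is not of Hopf type.

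In the degenerate case $E$ is a compact connected hypersurface through $p$, which we take reduced, and $\det dF(0)=0$. Then $\det dF^j=\prod_{i<j}(\det dF)\circ F^i$ is $O(e^{-cj^2})$ on $\overline B$ for some $c>0$. Consequently
$$z^*\omega\ \text{ decays faster than any exponential at }\infty\tag{2}$$
for every holomorphic $n$-form $\omega$ near $0$.

Fix $m=2n+3$. From now on, $(0,q)$-forms are locally of Sobolev class $W^{m-q}=W^{m-q,2}$. They are of class $C^2$, they are stable under products, and they give a fine resolution of $\mathcal O$.

**Lemma 1.3.** *Let $X$ be of degenerate type, and let $0<r\le1$ with $\partial B_r\cap C(z)=\emptyset$. Let $u$ be a $\bar\partial$-closed $(0,q)$-form, $q\ge1$, on $z^{-1}(B_{r'})$ for some $r'>r$. If $u$ grows at most exponentially at $\infty$, then it is $\bar\partial$-exact near $z^{-1}(\partial B_r)$.*

Proof: Choose $r_1<r_2<r_3<r<r_4<r'$ such that $\{r_1\le|w|\le r_4\}$ misses $C(z)$, and regard $u$ as a form on this shell. Let $\chi$ vanish near $\overline B_{r_1}$ and equal $1$ for $|w|\ge r_2$. Then $\bar\partial(\chi u)$ defines a class in $H_c^{q+1}(B_{r_3},\mathcal O)$.

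This group vanishes unless $q+1=n$. In that case it is dual to the space of holomorphic $n$-forms $\omega$, and for large $j$ Stokes' formula gives
$$\int\bar\partial(\chi u)\wedge\omega=\int_{|z|=r_2}u\wedge z^*\omega=\int_{\gamma^j\partial Y_+}u\wedge z^*\omega .$$
The last integral tends to $0$ by (2).

In all cases, therefore, $\bar\partial(\chi u)=\bar\partial u'$ with $u'$ supported in $B_{r_3}$. The form $\chi u-u'$ is closed on $B_{r_4}$, hence exact, and it equals $u$ near $\partial B_r$. $\Box$

**Lemma 1.4.**

1) *Let $z$ and $F$ be as in Lemma 1.2 2). If $H^0(X,P_\lambda)\neq0$, then $\lambda$ is a monomial in the eigenvalues of $dF(0)$. If $\lambda$ is a nonzero eigenvalue of $dF(0)$, then $H^0(X,P_\lambda)\ne0$.*

2) *If $X$ is of degenerate type and $H^0(X,P_\lambda)=0$, then $H^q(X,P_\lambda)=0$ for all $q$.*

Proof: 1) By $(*)$, the sections of $P_\lambda$ correspond to the germs $\varphi$ with $\varphi\circ F=\lambda\varphi$. The first assertion follows by considering the lowest homogeneous part of $\varphi$. For the second, $F^*$ is a compact operator on the bounded holomorphic functions on a small ball which vanish at $0$. It induces the transpose of $dF(0)$ on $1$-jets. Thus $\lambda$ lies in its spectrum, and is an eigenvalue.

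2) A section of $K_X\otimes P_{1/\lambda}$ has the form $z^*\omega$ on $Y_+$, so it vanishes by (2). Hence $H^n(X,P_\lambda)=0$.

Let $2\le q\le n-1$. By Lemma 1.3, a class of degree $q$ has a representative with compact support in $A^\circ=\tilde B\setminus\sigma(\overline B)$. In the exact sequence
$$H^{q-1}(\sigma(\overline B),\mathcal O)\to H^q_c(A^\circ,\mathcal O)\to H^q_c(\tilde B,\mathcal O)=H^q_c(B,\mathcal O)$$
the outer terms vanish, so the class is zero.

Finally $\chi(X,P_\lambda)=\chi(X,\mathcal O)=0$, because $X$ deforms to a modification of a Hopf manifold. Hence $h^1=h^0$. $\Box$

## 2. Weighted Dolbeault complexes

In this section $\delta>0$ is such that $H^*(X,P_\lambda)=0$ for $|\lambda|=e^{\pm\delta}$.

A *framed* line bundle $L$ on $Y$ is a smooth line bundle trivialized near both ends. There are countably many isomorphism classes, indexed by $H^2_c(Y,\mathbb Z)$. Smoothing $|h|$ on a compact set, we put
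$$C^q_\pm=e^{\mp\delta h}W^{m-q}(\Lambda^{0,q}),\qquad C^q(L)=e^{-\delta|h|}W^{m-q}(\Lambda^{0,q}\otimes L).$$

Let $\nabla$ be a smooth connection on $L$, trivial near the ends. An *admissible* line bundle is a framed bundle with a holomorphic structure $\nabla^{0,1}+\alpha$, where $\alpha\in C^1(\mathcal O)$.

Let $\chi_\pm$ be a smooth section equal to the frame near $\pm\infty$ and to $0$ near the other end. We allow constant limits at the ends by setting
$$R^0(L)=C^0(L)\oplus\mathbb C\chi_+\oplus\mathbb C\chi_-,\qquad R^q(L)=C^q(L)\quad(q\ge1).$$
These are complexes of Hilbert spaces, and the products $R(L)\times R(L')\to R(L\otimes L')$ are continuous.

For surfaces the next lemma is contained in [O]. We include a proof.

**Lemma 2.1.** *The complexes $C_\pm$ are acyclic. If $L$ is admissible, $C(L)$ and $R(L)$ have finite-dimensional cohomology.*

Proof: By Plancherel's theorem, the transform $u\mapsto\sum_j\lambda^{-j}(\gamma^j)^*u$ identifies $C_\pm$ with the direct integral of the Dolbeault complexes of $P_\lambda$ over the circle $|\lambda|=e^{\mp\delta}$. These complexes are acyclic, and Hodge theory gives them uniformly bounded contracting homotopies. We obtain bounded contracting homotopies $G_\pm$ of $C_\pm$.

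Choose a finite partition of unity $(\varphi_i)$, and functions $\psi_i$ equal to $1$ on the support of $\varphi_i$. We take them constant near each end, and supported in sets where $L$ is trivialized and $h$ is bounded on one side. Put $G=\sum\psi_iG_i\varphi_i$, where $G_i$ is $G_+$ or $G_-$ according to that side.

Every term of $\bar\partial G+G\bar\partial-1$ contains a multiplication by a form of $C^1(\mathcal O)$. Such a multiplication is compact from $W^{l}$ to $W^{l-1}$ in the range considered, by Rellich's lemma and approximation by smooth forms with compact support. The identity of $C(L)$ is therefore homotopic to a compact operator. Finally, $C(L)$ has finite codimension in $R(L)$. $\Box$

A holomorphic section $s\in R^0(L)$ is *normalized* if it tends to $1$ at $-\infty$ and to $0$ at $\infty$. Given such a section, put
$$Z=\{s=0\},\qquad R(j)=R(L^j),\qquad R=R(0),\qquad I_j=s^jR(-j)\subset R.$$
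The set $\hat Z$ is compact and the $I_j$ are differential ideals. An element of $R$ which vanishes near $\hat Z$ belongs to every $I_j$.

Multiplication by $s$ is injective. Hence $I_i/I_j$ has the same cohomology as the cone of $s^{j-i}:R(-j)\to R(-i)$, which is a complex of Hilbert spaces with finite-dimensional cohomology.

Suppose now that $X$ is of degenerate type. Let $L_E=\mathcal O_Y(\rho^*E)$, with canonical section $s_E$. We frame it by $s_E$ near $-\infty$, and by the pull-back of a frame of $\mathcal O(E)$ at $p$ near $\infty$. It is admissible.

**Lemma 2.2.** *Assume that the eigenvalues of $dF(0)$ have modulus less than $e^{-\delta}$.*

1) *We have $H^1(R)=0$, and $s_E$ is the only normalized section of $L_E$.*

2) *For $s=s_E$ and $0\le i\le j$, pull-back gives isomorphisms*
$$H^q\big(\tilde B,\mathcal O(-iE)/\mathcal O(-jE)\big)\simeq H^q(I_i/I_j).$$

Proof: We have $|F^j|=O(\beta^j)$ on $\overline B$ for some $\beta<e^{-\delta}$. By $(*)$, applied on a translate of $Y_+$, every function holomorphic near $\infty$ agrees there with an element of $R^0$. In particular $s_E$ is normalized.

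1) Let $\varphi\in\mathcal O(Y)$ be $O(e^{\delta|h|})$ at $-\infty$. On $Y_+$ write $\varphi\circ\gamma^{-j}=\varphi_j\circ z$. Then $\sup|\varphi_j|=O(e^{\delta j})$ by the maximum principle, and $\varphi_0=\varphi_j\circ F^j$. The Schwarz lemma gives $|\varphi_0-\varphi_0(0)|=O(e^{\delta j}\beta^j)$. So $\varphi$ is constant.

A closed form of $R^1$ has a primitive in $C^0_+$ and another in $C_-^0$. By what precedes they differ by a constant, so both lie in $R^0$. If $s$ is normalized, $s/s_E$ extends across $Z$ by $(*)$, and the same argument shows that it equals $1$.

2) For $V\subset\tilde B$ open, let $\mathcal R(V)$ be the complex of forms on $\rho^{-1}(V)$ which, when $p\in V$, agree near $\infty$ with an element of $R$. These sheaves are fine, since they are modules over the smooth functions constant near $p$.

We claim that $\mathcal R$ is a resolution of $\mathcal O_{\tilde B}$. Away from $p$, this holds because $\rho$ is a proper modification. The neighbourhoods $\sigma(B_r)$ of $p$ have preimages $\gamma(z^{-1}(B_r))$, so in degree zero the claim at $p$ is $(*)$. Let $u$ be a closed germ at $p$ of positive degree, viewed on $z^{-1}(B_{r'})$. By Lemma 1.3 we may subtract an exact form so that $u$ vanishes near some $z^{-1}(\partial B_r)$. Extended by zero outside $z^{-1}(B_r)$, it is a cocycle of $C_+$, hence exact. This proves the claim.

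Tensoring with $\mathcal O(-iE)$ and $\mathcal O(-jE)$ and taking the quotient, we get a fine resolution of $\mathcal O(-iE)/\mathcal O(-jE)$ supported on $E$. Its complex of sections is $I_i/I_j$. $\Box$

## 3. From approximate to holomorphic coordinates

Here $X$ is not assumed to contain a shell.

**Proposition 3.1.** *Let $s$ be a normalized section of an admissible line bundle. Let $a\ge1$, $na\le k_0\le\dots\le k_n$ and $k\ge k_n+na$ be integers. Let $f_1,\dots,f_n\in I_1$ be functions, and suppose that:*

a) *$\bar\partial f_i=s^k\eta_i$ with $\eta_i\in R^1(-k)$;*

b) *$s^a=\sum c_if_i+c_0s^k$ with $c_1,\dots,c_n\in R^0(a)$ and $c_0\in R^0(a-k)$;*

c) *the map $H^q(R/I_{k_q})\to H^q(R/I_{k_{q-1}})$ is zero for $1\le q\le n$.*

*Then there is a holomorphic map $z$ to $\mathbb C^n$, defined near $\hat Z$, such that $z=f+O(|f|^2)$ and $z^{-1}(0)=Z$.*

*If the operators $\bar\partial$ and the elements $s,f_i,\eta_i,c_i$ depend holomorphically on a parameter $t$, then locally in $t$ one can take $z$ holomorphic in $t$, on a fixed neighbourhood and with a uniform estimate.*

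Proof: Restrict all forms to a closed domain $N$ with smooth compact boundary, such that $\hat N$ is a compact neighbourhood of $\hat Z$ on which $|c_0s^{k-a}|\le1/2$. This does not change the quotients $R/I_j$. Dividing by $1-c_0s^{k-a}$, we may assume that $s^a=\sum c_if_i$. In particular $f^{-1}(0)=Z$.

Let $\mathcal K=R\otimes\bigwedge(\theta_1,\dots,\theta_n)$, where the $\theta_i$ have degree $-1$ and $\bar\partial\theta_i=0$. Let $\mathfrak g$ be the graded Lie algebra of $R$-linear derivations of $\mathcal K$. Through their values on the $\theta_i$, we identify $\mathfrak g$ with $\mathcal K^{\oplus n}$. It is a Hilbert space with a continuous bracket. The derivations sending the $\theta_i$ into $R^q\otimes\bigwedge^j$ form a subspace $\mathfrak g^{q,j}$, of *form degree* $q$ and total degree $q-j+1$.

Put $\iota=\sum f_i\,\partial/\partial\theta_i$. The brackets with $\bar\partial$ and with $\iota$ act componentwise on $\mathcal K^{\oplus n}$. For $j\ge a$ define
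$$\kappa:I_j\mathfrak g\to I_{j-a}\mathfrak g,\qquad \kappa(s^jy)=s^{j-a}\Big(\sum c_i\theta_i\Big)y .$$
This operator preserves the form degree, and $\iota\kappa+\kappa\iota=1$.

**Step 1: a differential on $\mathcal K$.** We construct
$$Q=\bar\partial+\iota+Q_1+\dots+Q_n,\qquad Q_j\in I_{k-ja}\,\mathfrak g^{j,j},\qquad Q^2=0,$$
by the usual induction for twisting cochains (compare [TT]).

Suppose that $Q'=\bar\partial+\iota+Q_1+\dots+Q_{j-1}$ has square $\Theta\in I_{k-(j-1)a}\,\mathfrak g^2$, with components of form degree at least $j$. For $j=1$ this is a). The lowest component of the identity $[Q',\Theta]=0$ is $\iota\Theta_j=0$. Put $Q_j=-\kappa\Theta_j$. Then $(Q'+Q_j)^2$ lies in $I_{k-ja}\,\mathfrak g^2$ and has form degree at least $j+1$. After $n$ steps the square vanishes.

Write $D=[Q,\cdot\,]$. Modulo $I_{k_n}$, it equals $\bar\partial+\iota$.

**Step 2: $H^l(\mathfrak g,D)=0$ for $l\ge2$.** Let $x\in\mathfrak g^l$ be a cocycle. Its components $x_q$ have form degree $q\geq1$.

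Suppose that its components of form degree greater than $q$ lie in $I_{k_q}\mathfrak g$, as they do for $q=n$. Then $\bar\partial x_q\in I_{k_q}\mathfrak g$. By c), $x_q\equiv\bar\partial y$ modulo $I_{k_{q-1}}$, with $y$ of form degree $q-1$. The components of $x-Dy$ of form degree at least $q$ lie in $I_{k_{q-1}}\mathfrak g$. By descending induction we may assume that $x\in I_{k_0}\mathfrak g$.

The lowest component $x_q$ now satisfies $\iota x_q=0$. Hence $x-D\kappa x_q$ begins in form degree $q+1$ and lies in $I_{k_0-a}\,\mathfrak g$. Since $k_0\ge na$, we can repeat this until nothing is left.

The last argument applies in particular to $D(\partial/\partial\theta_j)$, which lies in $I_{k_0}\mathfrak g^2$. It gives a primitive with components of positive form degree. Subtracting it, we get cocycles $e_j\in\mathfrak g^1$ whose component of form degree zero is $\partial/\partial\theta_j$.

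**Step 3: deformation of $Q$.** By Step 2 and the open mapping theorem, there are bounded operators $G$ with $DG+GD=1$ in degrees at least two. Following Kuranishi [Ku], consider for small $v\in\mathbb C^n$ the equation
$$\Psi=-\sum v_je_j-\tfrac12G[\Psi,\Psi],\qquad\Psi\in\mathfrak g^1.$$
By the implicit function theorem it has a small solution, holomorphic in $v$.

Put $\Theta=(Q+\Psi)^2=D\Psi+\frac12[\Psi,\Psi]$. The equation gives $\Theta=GD\Theta$, and the identity $[Q+\Psi,\Theta]=0$ gives $D\Theta=-[\Psi,\Theta]$. So $\Theta=-G[\Psi,\Theta]$, and $\Theta=0$ for small $v$.

**Step 4: the map $z$.** Let $\Phi_i(x,v)$ be the component of form degree zero of $(Q+\Psi)\theta_i$. Uniformly for $x\in N$,
$$\Phi(x,v)=f(x)-v+O(|v|^2).$$
The component of form degree one of $(Q+\Psi)^2\theta_i=0$ reads
$$\bar\partial_x\Phi_i=\sum_j\alpha_{ij}\Phi_j\tag{3}$$
for some $(0,1)$-forms $\alpha_{ij}$.

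Where $|f(x)|$ is small, the equation $\Phi(x,v)=0$ has a unique small solution $v=z(x)$. It is of class $C^1$, and $z=f+O(|f|^2)$. Since $\Phi$ is holomorphic in $v$, differentiation gives
$$\bar\partial_x\Phi+\partial_v\Phi\cdot\bar\partial z=0\qquad\text{at }(x,z(x)).$$
The first term vanishes by (3), and $\partial_v\Phi$ is invertible. Thus $z$ is holomorphic.

With a parameter, the formulas for $Q$ and $e_j$ are holomorphic in $t$. If $G$ is chosen at $t'$, then $G_t=G(D_tG+GD_t)^{-1}$ is a holomorphic choice for $t$ near $t'$. So $\Psi$ and $z$ are holomorphic in $t$, with uniform estimates. $\Box$

## 4. Shells in a family

We first recall how linear equations are continued along a curve.

**Lemma 4.1.** *Let $(C,d_t)$ be a finite complex of Hilbert spaces with finite-dimensional cohomology, depending holomorphically on $t$ in a connected open set $\Omega\subset\mathbb C$. After removing a discrete subset from $\Omega$:*

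1) *the cohomology has constant dimension and is spanned by finitely many holomorphic families of cocycles;*

2) *a holomorphic family $u_t$ which is exact for uncountably many $t$ has a holomorphic primitive;*

3) *if a holomorphic morphism between two such complexes is zero on $H^q$ for uncountably many $t$, it is zero on $H^q$ for all $t$.*

Proof: Locally the complex is the sum of a split exact complex and a finite-dimensional one. So outside a discrete set the cohomology forms vector bundles, and the equation $d_tG_td_t=d_t$ has local holomorphic solutions. By a theorem of Shubin [S], [GL], an operator function on a plane domain which has local holomorphic generalized inverses has a global one, $G_t$.

A cocycle $x$ at one parameter then extends to the family $(1-G_td_t)x$. This gives 1), after removing a further discrete set. In 2), the function $(1-d_tG_t)u_t$ has uncountably many zeros, so it vanishes. Assertion 3) follows from 1) and 2). $\Box$

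Until Theorem 4.4, $T$ is a disc and some fibre is a Kato manifold. Then $\pi_1(\mathcal X)=\mathbb Z$. Let $\mathcal Y\to\mathcal X$ be the universal covering, and fix a generator $\gamma$. Let $\mathcal H$ and $\mathcal D$ be the sets of parameters of Hopf type and of degenerate type. Consider the analytic subsets of $T\times\mathbb C^*$
$$\Sigma^0=\{(t,\lambda):H^0(X_t,P_\lambda)\ne0\}\ \subset\ \Sigma=\{(t,\lambda):H^*(X_t,P_\lambda)\neq0\}.$$
A *condensation point* of a set is a point all of whose neighbourhoods meet it in an uncountable set.

**Proposition 4.2.** *Suppose that $\mathcal D\neq\emptyset$. There is a discrete set $T_0\subset T$ such that, near any condensation point $t_1\notin T_0$ of $\mathcal D$, all but countably many fibres contain a GSS facing $\infty$.*

Proof: By Lemma 1.4, $\Sigma$ is a proper analytic subset. Let $T_0$ be the set of $t$ such that some component of $\Sigma$ lies in $\{t\}\times\mathbb C^*$ and meets $|\lambda|=1$. It is discrete.

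**Step 1: the weight.** Consider a local branch of $\Sigma$ through a point $(t_1,\lambda_1)$ with $|\lambda_1|=1$. It is a curve covering a neighbourhood of $t_1$. By Lemma 1.4 2), its points over $\mathcal D$ belong to $\Sigma^0$, so the whole branch does. By (1) and the open mapping theorem, $\lambda\equiv1$ on the branch.

Hence there are $\delta>0$ and a disc $\Delta\ni t_1$ such that
$$\Sigma\cap\big(\Delta\times\{e^{-\delta}\le|\lambda|\le e^\delta\}\big)=\Delta\times\{1\}.$$
Lemma 2.1 applies to every $t\in\Delta$. By Lemma 1.4 1), Lemma 2.2 applies to every $t\in\mathcal D\cap\Delta$.

Shrinking $\Delta$, trivialize the family smoothly so that the discs $\{x\}\times\Delta$ are holomorphic [V, Prop. 9.5]. Then $T^{0,1}X_t$ is a graph over $T^{0,1}X_{t_1}$ which depends holomorphically on $t$. Thus the operators $\bar\partial_t$ act on fixed spaces and are holomorphic in $t$. A function holomorphic in $t$ and on the fibres is holomorphic on the total space.

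Put $\Omega=\Delta$ and $\mathcal S=\mathcal D\cap\Delta$. In what follows we shall, finitely many times, remove a discrete subset from $\Omega$ and replace $\mathcal S$ by an uncountable subset of $\mathcal S\cap\Omega$. The set $\Omega$ remains connected, with countable complement in $\Delta$.

**Step 2: the integers.** For $t\in\mathcal S$ choose Kato data $(\pi,\sigma)$, with exceptional fibre $E$ and chart $z_E$. Let $\mathfrak m$ be the maximal ideal of $0\in B$. Choose $b$ with $\mathcal O(-bE)\subset\mathfrak m\mathcal O_{\tilde B}$, and put $a=(n+1)b$.

By the comparison theorem,
$$\varprojlim_j H^q(\mathcal O/\mathcal O(-jE))=0\quad(q\ge1),\qquad \varprojlim_j H^0(\mathcal O(-E)/\mathcal O(-jE))=\widehat{\mathfrak m},$$
where $\widehat{\mathfrak m}$ is the completion of $\mathfrak m$. The terms are finite-dimensional, so the images stabilize.

By Lemma 2.2, we can therefore choose $na\le k_0\le\dots\le k_n$ satisfying condition c) of Proposition 3.1. Put $k=k_n+na$. We can also choose $k'\ge k$ such that the image of $H^0(I_1/I_{k'})$ in $H^0(I_1/I_k)$ is the image of $\mathfrak m$.

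We may assume that these integers, and the framed bundle $L$ underlying $L_E$, are the same for all $t\in\mathcal S$.

**Step 3: the divisor.** Fix a connection $\nabla$ on $L$, trivial near the ends. The form $(\nabla_t^{0,1})^2$ is exact in $C(\mathcal O)$ for $t\in\mathcal S$. By Lemma 4.1 we get admissible structures $L_t$ on $L$, holomorphic in $t\in\Omega$.

For $t\in\mathcal S$ we have $H^1(R)=0$. So $L_t$ is identified with $L_E$ by multiplication by some $e^g$, where $g\in R^0$ vanishes at $-\infty$. Hence $\bar\partial\chi_-$ is exact in $C(L_t)$ for $t\in\mathcal S$, and Lemma 4.1 gives normalized sections $s_t$, holomorphic in $t\in\Omega$. For $t\in\mathcal S$ they correspond to $s_E$, by Lemma 2.2 1). Applying Lemma 4.1 3) to the cones, we obtain condition c) on $\Omega$.

*The set $\hat Z_t$ is connected.* Indeed $H^0(R/I_1)=\mathbb C$ on $\mathcal S$, because $E$ is reduced and connected, and so the same holds on $\Omega$. If $\hat Z_t$ were disconnected, a smooth function locally constant near $\hat Z_t$ would give a second independent class.

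*We have $\gamma Z_t\subset Z_t$.* For $t\in\mathcal S$, the divisor $\sigma^*E$ passes through $0$, so $\pi^*\sigma^*E\ge E$. Thus $\gamma^*s_t/s_t$ is holomorphic, and it lies in $R^0(\gamma^*L_t\otimes L_t^{-1})$. Equivalently, $\gamma^*s_t$ is exact in the cone of
$$s_t:R(\gamma^*L_t\otimes L_t^{-1})\to R(\gamma^*L_t).$$
By Lemma 4.1, $s_t$ divides $\gamma^*s_t$ for all $t\in\Omega$.

**Step 4: the functions $f_i$.** By Lemma 4.1 1), $H^0(I_1/I_{k'})$ is spanned by finitely many holomorphic families $f^{(\nu)}\in I_1$, with $\bar\partial f^{(\nu)}=s^{k'}\eta^{(\nu)}$ and $\eta^{(\nu)}$ holomorphic in $t$.

For $t\in\mathcal S$ we have $f^{(\nu)}\equiv\varphi_\nu\circ z_E$ modulo $I_k$, with $\varphi_\nu\in\mathfrak m$. Since $k\ge2b$, a germ whose pull-back vanishes to order $k$ along $E$ lies in $\mathfrak m^2$. So the $\varphi_\nu$ span $\mathfrak m/\mathfrak m^2$, and $n$ of them are coordinates at $0$. We may assume that their indices do not depend on $t\in\mathcal S$. The corresponding families $f_1,\dots,f_n$ satisfy a).

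**Step 5: condition b).** Consider the Koszul complex
$$\big(R(a)/s^kR(a-k)\big)\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),\qquad d=\bar\partial+\iota.$$
It is a quotient of the complex of Hilbert spaces
$$\big(R(a)\oplus R(a-k)\theta_0\big)\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),\qquad d\theta_0=s^k,\quad d\theta_i=f_i+\eta_i\theta_0 ,$$
where $\theta_0$ is a further odd generator of degree $-1$. Filtering by the degree in $\theta_1,\dots,\theta_n$ shows that the quotient map is a quasi-isomorphism and that the cohomology is finite-dimensional.

Let $t\in\mathcal S$. By the choice of $b$, and using a partition of unity on $\tilde B$ constant near $p$, we can write $s^b\equiv\sum c_i'f_i$ modulo $s^k$, with $c'_i\in R^0(b)$. Put $\xi=\sum c_i'\theta_i$ and $\mu=\bar\partial\xi$. Modulo $s^k$ we have $d\xi=s^b+\mu$, $d\mu=0$ and $\mu^{n+1}=0$. Therefore
$$d\Big(\xi\sum_{j=0}^n(-\mu)^js^{b(n-j)}\Big)=s^a.$$
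By Lemma 4.1, $s^a$ has a holomorphic primitive on $\Omega$ in the second complex. The component of form degree zero of this relation is b).

**Step 6: conclusion.** Locally on $\Omega$, Proposition 3.1 gives holomorphic families $z_t$ with zero sets $Z_t$. Their domain can be taken connected, since $\hat Z_t$ is connected. The degree of $z_t$ is locally constant in $t$. It does not depend on the choices made, because $z_t=f_t+O(|f_t|^2)$.

For $t\in\mathcal S$ we have $z_t=\varphi\circ z_E+O(|z_E|^2)$, where $\varphi$ is a system of coordinates. By $(*)$, $z_t$ is then a regular chart. Hence the degree is one throughout $\Omega$, and Lemma 1.2 3) and 2) finish the proof. $\Box$

Fibres of Hopf type have no divisor at infinity, but they have global functions.

**Proposition 4.3.** *If $\mathcal H$ is uncountable, then $T\setminus\mathcal H$ is countable.*

Proof: For $t\in\mathcal H$, Lemma 1.2 1) shows that the germ $F_t$ is invertible and well defined up to conjugation. Put $J(t)=\det dF_t(0)$, so that $0<|J|<1$. By Lemma 1.4 1), the set $T_1$ of those $t$ with $\{t\}\times\mathbb C^*\subset\Sigma^0$ is discrete.

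Let $T'\subset T\setminus T_1$ be the open set of points having a neighbourhood in which, outside a closed countable set, all fibres are of Hopf type and $J$ is holomorphic.

*Claim: for every $\varepsilon>0$, any condensation point $t_1\notin T_1$ of $\mathcal S=\{t\in\mathcal H:|J(t)|>\varepsilon\}$ belongs to $T'$.*

Grant the claim. Then $T'\ne\emptyset$. Being bounded, $J$ extends holomorphically to $T'$, and by the claim the extension tends to $0$ at the boundary of $T'$ in $T\setminus T_1$. By Radó's theorem, its extension by zero is holomorphic on $T\setminus T_1$. So the complement of $T'$ is discrete there, and the proposition follows.

We now prove the claim. For $t\in\mathcal S$, the eigenvalues $\lambda_i$ of $dF_t(0)$ satisfy $\varepsilon<|\lambda_i|<1$ and $(t,\lambda_i)\in\Sigma^0$. By (1), any curve in $\Sigma^0$ which meets $|\lambda|=1$ has $\lambda\equiv1$. Weierstrass preparation therefore gives, over a disc $\Delta\ni t_1$, a monic polynomial $\Pi_t$ with holomorphic coefficients. Its roots satisfy $0<|\lambda|<1$, and they include the $\lambda_i$ when $t\in\mathcal S\setminus\{t_1\}$.

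By the Poincaré–Dulac theorem, $F_t$ admits coordinates $\varphi_i$ killed by a power $\Pi_t(F_t^*)^\nu$. The exponent $\nu$ is the same on an uncountable subset of $\mathcal S\cap\Delta$, which we again call $\mathcal S$. Since $\Pi_t(0)\neq0$, this relation extends the functions $\varphi_i\circ z$ to all of $Y_t$.

The kernel of $\Pi_t(\gamma^*)^\nu$ in $\mathcal O(Y_t)$ is the space of sections of a flat vector bundle on $X_t$, depending holomorphically on $t$. Let $f=(f_1,\dots,f_l)$ be a basis of the direct image over $\Delta$. It restricts to a basis of this kernel outside a discrete set, and
$$f\circ\gamma=M(t)f,\qquad \Pi_t(M(t))^\nu=0 .$$
So $M(t)$ is invertible, with eigenvalues in the open unit disc.

The zero set of $f$ descends to an analytic subset of $\mathcal X$, which misses $X_t$ for general $t\in\mathcal S$. Hence, over the complement $\Omega$ of a discrete set, $(f,t)$ maps $\mathcal Y$ properly to $(\mathbb C^l\setminus\{0\})\times\Omega$. By the theorems of Remmert and Remmert–Stein, the closure $\mathcal V$ of the image is an irreducible analytic set of dimension $n+1$.

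The space $\mathcal V$ is flat over $\Omega$, and all but countably many fibres are reduced. For $t\in\mathcal S\cap\Omega$, the map $f_t$ is, near $\infty$, the composite of the chart with an immersion of $(\mathbb C^n,0)$. Thus $\mathcal V\to\Omega$ is smooth at some point of $\{0\}\times\Omega$, and hence at all of them outside a discrete set.

Composing $f$ with local coordinates on the fibres of $\mathcal V$, we get holomorphic families $z_t$ without zeros. Their degree is constant, and it equals one on $\mathcal S$, where they are regular charts. By Lemma 1.2 3), they are regular outside a further discrete set. There $J(t)$ is the determinant of $M(t)$ on $T_0\mathcal V_t$, which is holomorphic. $\Box$

**Theorem 4.4.** *In a smooth family over a disc, if uncountably many fibres contain a GSS, then all but countably many do.*

Proof: Choose $\gamma$ so that $\mathcal H\cup\mathcal D$ is uncountable. If $\mathcal H$ is uncountable, apply Proposition 4.3.

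Otherwise, the condensation points of $\mathcal D$ in $T\setminus T_0$ form a nonempty closed set. It is open by Proposition 4.2, so it is all of $T\setminus T_0$. The same proposition shows that the exceptional set is locally countable in $T\setminus T_0$, hence countable. $\Box$

*Proof of Theorem 0.2:* By Theorem 0.1, the set of Kato fibres is open. Consider a coordinate ball of $T$ containing a point $t'$ of this set. Every complex line through $t'$ meets the ball in a disc, on which the exceptional set is countable by Theorem 4.4. By Fubini's theorem, the exceptional set has measure zero in the ball. The closure of the set of Kato fibres is therefore open, and equals $T$. Covering $T$ by countably many balls gives both assertions. $\Box$

## 5. Application: threefolds with $b_2$ rational surfaces

**Corollary 5.1.** *Every fibre of a family as in Theorem 0.2 carries a nonzero $d$-exact positive current of bidegree $(1,1)$.*

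Proof: This property passes to limits in a family, by weak compactness of positive currents of mass one. A primary Hopf manifold contains a hypersurface and has $b_2=0$, so the property holds for its modifications. It holds for Kato manifolds by Theorem 0.1, and for all fibres by Theorem 0.2. $\Box$

The examples of Theorem 0.3 are quotients of toric manifolds of infinite type. In the constructions of [Ts] and [IOPR], the rays of the fan accumulate at one end inside a strictly convex cone. Here they accumulate along two half great circles, as in the domains of discontinuity of Choi and Goldman [CG].

Let $M\in SL_3(\mathbb Z)$ be the block sum of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $1$. In suitable real coordinates, $M(\xi,\eta,\zeta)=(\mu\xi,\eta/\mu,\zeta)$ with $\mu>1$. Compactify $\mathbb R^3=\{w=1\}$ to the closed ball $\mathbb B$ of rays $(\xi,\eta,\zeta,w)$ with $w\ge0$. Its boundary $S=\{w=0\}$ contains the two disjoint half circles
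$$\Lambda_+=\{\eta=0,\ \zeta\ge0\},\qquad\Lambda_-=\{\xi=0,\ \zeta\le0\}.$$
Put $\mathbb B'=\mathbb B\setminus(\Lambda_+\cup\Lambda_-)$ and $g(\xi,\eta,\zeta,w)=(\mu\xi,\eta/\mu,\zeta+w,w)$.

**Lemma 5.2.** *The group $\langle g\rangle$ acts properly discontinuously and cocompactly on $\mathbb B'$. The cone over $S\cap\mathbb B'$ is the support of an $M$-invariant regular fan, locally finite on $S\cap\mathbb B'$, with finitely many orbits of cones.*

Proof: The function
$$\tau=\log\frac{|\xi|+\sqrt{\zeta^2+w^2}+\zeta}{|\eta|+\sqrt{\zeta^2+w^2}-\zeta}$$
is continuous on $\mathbb B'$ and tends to $\pm\infty$ at $\Lambda_\pm$, so it is proper. Using $\sqrt{\zeta^2+w^2}\pm\zeta=w\exp(\pm\operatorname{arsinh}(\zeta/w))$, one sees that $\tau\circ g-\tau$ is strictly positive and bounded. This gives the first assertion.

The set $S\cap\{\tau=0\}$ is the spherical quadrilateral with vertices $(\pm2,0,-1)$ and $(0,\pm2,1)$. Move the vertices slightly to rational directions. The new quadrilateral $\Gamma$ and its image $M\Gamma$ bound an annulus, which is a fundamental domain.

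Triangulate the annulus by rational cones. Subdivide so that the cones on its two boundaries are regular and correspond under $M$. Toric resolution makes the remaining cones regular without changing the boundary. The translates of these cones form the fan. $\Box$

*Proof of Theorem 0.3:* Let $Y$ be the toric manifold of this fan, and $r$ the number of orbits of rays. Subdivision makes $r$ arbitrarily large. Let $\mathrm{Log}=-\log|\cdot|:(\mathbb C^*)^3\to\mathbb R^3$. Let $\gamma$ be the automorphism of $Y$ induced by $M$, followed by the translation which gives $\mathrm{Log}\circ\gamma=g\circ\mathrm{Log}$.

A subset of the torus is relatively compact in $Y$ exactly when its image under $\mathrm{Log}$ stays at bounded distance from a finite union of cones. This means that the image is relatively compact in $\mathbb B'$. Since the torus is dense, Lemma 5.2 shows that $\langle\gamma\rangle$ acts properly discontinuously and cocompactly on $Y$. The action is free, because the group has no torsion. Put $X=Y/\langle\gamma\rangle$.

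The toric divisors $D_\ell$, indexed by the rays, are complete toric surfaces. Their images are $r$ rational surfaces with connected union. This union is the polar divisor of the invariant logarithmic volume form, so it is anticanonical.

A large finite subfan gives the quotient by a torus of a $2$-connected open subset of an affine space. Passing to the limit, $Y$ is simply connected and there is an equivariant exact sequence
$$0\to H_2(Y,\mathbb Q)\to\mathbb Q[\gamma^{\pm1}]^r\to\mathbb Q^3\to0.$$
The kernel and cokernel of $M-1$ both have dimension one. By the snake lemma, the coinvariants of $H_2(Y,\mathbb Q)$ have dimension $r$. Thus $\pi_1(X)=\mathbb Z$ and $b_2(X)=r$.

1) Let $\varphi$ be holomorphic on a connected neighbourhood of an end of $Y$. We may take this neighbourhood invariant under the compact torus. Each character occurring in the Fourier expansion of $\varphi$ is holomorphic along $D_\ell$ for all rays $\ell$ close to one of the arcs $\Lambda_\pm$. The corresponding linear form is therefore nonnegative on a neighbourhood of that arc. The arc has antipodal endpoints, so the form is zero, and $\varphi$ is constant.

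The absence of nonconstant functions near the ends of the universal covering is preserved by finite unramified coverings, and by modifications in either direction. A Kato manifold has such functions, namely the components of its chart.

2) By Corollary 5.1, it is enough to show that an exact positive $(1,1)$-current on $X$ vanishes. Lift it to $Y$ and average it over the compact torus. On the chart $\mathbb C^3$ of each maximal cone, the average has an invariant plurisubharmonic potential.

For two adjacent cones, the potentials differ by $c+c'\log|\chi|$, where $\chi$ is the character defined by the common wall. The constant $c'$ is proportional to the degree of the class of the current on the compact curve of this wall, so $c'=0$. Up to constants, all the potentials therefore come from a single convex function on $\mathbb R^3$.

This function is nonincreasing in the direction of every ray of the fan. The rays positively span $\mathbb R^3$, so it is constant. The average vanishes, and so does the current. $\Box$

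## References

[BS] C. Bănică, O. Stănăşilă: *Algebraic methods in the global theory of complex spaces.* Wiley, 1976.

[CG] S. Choi, W. Goldman: Topological tameness of Margulis spacetimes. *Amer. J. Math.* 139 (2017).

[D] G. Dloussky: Non Kählerian surfaces with a cycle of rational curves. arXiv:2006.10849.

[DOT] G. Dloussky, K. Oeljeklaus, M. Toma: Class VII$_0$ surfaces with $b_2$ curves. *Tohoku Math. J.* 55 (2003), 283–309.

[DT] G. Dloussky, A. Teleman: Infinite bubbling in non-Kählerian geometry. *Math. Ann.* 353 (2012).

[E] I. Enoki: Surfaces of class VII$_0$ with curves. *Tohoku Math. J.* 33 (1981), 453–492.

[GL] I. Gohberg, J. Leiterer: *Holomorphic operator functions of one variable and applications.* Birkhäuser, 2009.

[IOP] N. Istrati, A. Otiman, M. Pontecorvo: On a class of Kato manifolds. arXiv:1905.03224.

[IOPR] N. Istrati, A. Otiman, M. Pontecorvo, M. Ruggiero: Toric Kato manifolds. arXiv:2010.14854.

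[Ka] Ma. Kato: Compact complex manifolds containing "global" spherical shells, I. *Proc. Int. Symp. Algebraic Geometry, Kyoto 1977*, 45–84.

[Ko] K. Kodaira: A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds. *Ann. of Math.* 75 (1962).

[Ku] M. Kuranishi: New proof for the existence of locally complete families of complex structures. *Proc. Conf. Complex Analysis, Minneapolis 1964*, Springer, 1965.

[L] X. Li: On classification of Class VII surfaces. arXiv:2612.13323.

[N] I. Nakamura: On surfaces of class VII$_0$ with curves, II. *Tohoku Math. J.* 42 (1990), 475–516.

[O] OpenAI: Global spherical shells on minimal surfaces of class VII. Preprint, September 2026, github.com/openai/math.

[S] M. A. Shubin: On holomorphic families of subspaces of a Banach space. *Integral Equations Operator Theory* 2 (1979).

[Ta] C. H. Taubes: Gauge theory on asymptotically periodic 4-manifolds. *J. Differential Geom.* 25 (1987).

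[Te] A. Teleman: Donaldson theory on non-Kählerian surfaces and class VII surfaces with $b_2=1$. *Invent. Math.* 162 (2005), 493–521; Instantons and curves on class VII surfaces. *Ann. of Math.* 172 (2010), 1749–1804.

[Ts] H. Tsuchihashi: Certain compact complex manifolds with infinite cyclic fundamental groups. *Tohoku Math. J.* 39 (1987).

[TT] D. Toledo, Y. L. Tong: Duality and intersection theory in complex manifolds, I. *Math. Ann.* 237 (1978).

[V] C. Voisin: *Hodge theory and complex algebraic geometry, I.* Cambridge University Press, 2002.
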